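# A least action principle for compressible viscous fluids from a single stochastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Cruzeiro and Ratiu characterized the compressible Navier–Stokes and MHD equations on the flat torus, with constant coefficients, as critical points of a stochastic action. Their action involves several flows and an added contraction force. We show that one flow and the ideal-fluid Lagrangian suffice, on every closed oriented Riemannian manifold and for state-dependent coefficients. Smooth solutions are then strict local *minimizers* on short time intervals and have finite Morse index on every finite interval. For the earlier action, even a fluid at rest is a saddle of infinite index. By also varying time we obtain the entropy balance, and hence the full Navier–Stokes–Fourier MHD system. The construction uses Brownian flows preserving a prescribed density, which we build on every such manifold.

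## 1. Introduction

Let $M$ be a closed oriented Riemannian manifold of dimension $n\ge2$, with volume form $dx$ and inverse metric $I$. Write $\operatorname{Def}u$ for the symmetric part of $\nabla u$. We consider

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\tag{1a}$$

$$\partial_tB=\operatorname{curl}(u\times B-\eta\operatorname{curl}B),\qquad \operatorname{div}B=0,\tag{1b}$$

$$\rho(\partial_tu+\nabla_uu)=-\nabla p+\operatorname{curl}B\times B+\operatorname{div}\tau,\tag{1c}$$

$$\rho\theta(\partial_ts+u\cdot\nabla s)=\tau:\operatorname{Def}u+\eta|\operatorname{curl}B|^2+\operatorname{div}(\kappa\nabla\theta).\tag{1d}$$

Here $\tau=2\mu\operatorname{Def}u+\lambda(\operatorname{div}u)I$, $p=\rho^2f_\rho$ and $s=-f_\theta$. The free energy $f$ and the coefficients $\mu,\lambda,\eta,\kappa$ are arbitrary smooth functions of $(\rho,\theta)\in(0,\infty)^2$ with
$$\mu>0,\qquad 2\mu+\lambda>0,\qquad \eta>0,\qquad\kappa\ge0.$$
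We take $B=0$ unless $n=3$. When $B=0$, the function $\eta$ may be chosen freely.

### Previous results

Stochastic variational principles based on Nelson's mean derivative [Ne] were developed for incompressible fluids in [CC, ACC]. Arnaudon, Cruzeiro and Fang [ACF] treated incompressible flow on compact manifolds and proved a minimality result on the torus.

Chen, Cruzeiro and Ratiu [CCR] combined this approach with the semidirect product reduction of [HMR]. They obtained compressible Navier–Stokes and MHD equations on $\mathbb T^3$, with constant coefficients, as stationarity conditions. They use three flows for Navier–Stokes and five for MHD. Viscosity comes from an added "contraction force", introduced because the mean derivative alone appeared unable to produce it. Their entropy equation has no viscous or Joule heating, so total energy is not conserved.

Koide and Kodama [KK] derive compressible Navier–Stokes from stationarity, up to a higher-order term, with part of the bulk viscosity coming from a postulated entropy variation. They also treat curved spaces. Gay-Balmaz and Yoshimura [GY] obtain Navier–Stokes–Fourier on manifolds from a deterministic principle in which entropy production is imposed as a constraint; see also [MG]. The principles in [Ho, ST] produce stochastic equations of motion. We know of no earlier minimality theorem for a Hamilton-type action of a compressible viscous fluid.

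### What is new

1. **Least action without a contraction force (Theorem A).** We prove a reduction theorem on $\operatorname{Diff}(M)$ for arbitrary advected tensors and variable, possibly anisotropic, viscosity. For classical Lagrangians, stationarity is equivalent to strict local minimality on short intervals. The action of [CCR] lacks this property, and the restriction to short intervals is necessary (Proposition D).
2. **Existence of the noise (Theorem B).** Every $M$ carries a Brownian flow preserving a prescribed density, with the first-order identities needed for MHD. For constant density, Fang and Luo [FL] constructed such noise on symmetric spaces and pointed out the difficulty of the general case.
3. **The complete system (Theorem C).** One flow gives all of (1a)–(1d). The entropy balance is an Euler–Lagrange equation, not a constraint.

As in [CCR], solutions are smooth and the transport coefficients are input data. Our results strengthen the theorems of [CCR] for deterministic equations on diffeomorphism groups. We do not treat their randomly forced variants.

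## 2. Setting and results

### Flows

A *flow* is a solution $(g,Y)$ on $[0,T]$ of
$$dg_t(x)=w(t,g_tx)\,dt+\sum_{k=1}^r\xi_k(t,g_tx)\circ dW^k_t,\qquad dY_t(x)=y(t,g_tx)\,dW^0_t,$$
with $g_0=\mathrm{id}$ and $Y_0=0$. The coefficients are smooth and deterministic, and $W^0,\dots,W^r$ are independent Brownian motions. The scalar $Y$ is an internal coordinate of the particle, whose variance serves as a reference for that of the position. Put
$$a=\sum_k\xi_k\otimes\xi_k,\qquad q=y^2.$$

We use the following standard facts [Ku, Ch. 4]. The maps $g_t$ are diffeomorphisms, and all derivatives of $g_t^{\pm1}$ have finite moments. By Itô's formula, the mean $\alpha=\mathbb E[(g_t)_*\alpha_0]$ of an advected smooth tensor field solves
$$\partial_t\alpha+\mathcal L_w\alpha=\tfrac12\sum_k\mathcal L_{\xi_k}^2\alpha.\tag{2}$$

Fix $\rho_0>0$ and let $\rho\,dx=\mathbb E[(g_t)_*(\rho_0dx)]$. Then (2) is (1a) for Nelson's *current velocity*
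$$u=w-\frac1{2\rho}\sum_k\xi_k\operatorname{div}(\rho\xi_k).\tag{3}$$

From now on $\alpha$ is a finite list of mean advected tensors, including $\rho\,dx$. It may also contain other smooth fields attached to the particles, such as the temperature. "Attached" means that they transform by (4) below.

### Deformations

Let $J\subset[0,T]$ be a compact interval. Let $v$ be a smooth time-dependent vector field vanishing at the ends of $J$, with $|v|+|\nabla v|$ small. Then $e_t(x)=\exp_xv(t,x)$ is a diffeomorphism. As in [CCR], we replace $g_t$ by $e_t\circ g_t$. We leave $Y$ unchanged.

By the Stratonovich chain rule, the new flow has noise fields $e_*\xi_k$ and drift $\partial_te\circ e^{-1}+e_*w$. Divergence with respect to $\rho\,dx$ commutes with push-forward, so
$$\alpha^e=e_*\alpha,\quad a^e=e_*a,\quad q^e=q\circ e^{-1},\quad u^e=\partial_te\circ e^{-1}+e_*u.\tag{4}$$

### The mean derivative and the action

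Let $\mathbb P=\mathbb P(x,\alpha)$ be a smooth self-adjoint endomorphism of symmetric 2-tensors. Assume the Legendre–Hadamard condition: $\mathbb PS:S>0$ whenever $S$ is the symmetric product of two nonzero vectors. Define the *mean derivative* of the flow by
$$b=u+\rho^{-1}\operatorname{div}\Sigma,\qquad \Sigma=\tfrac12\mathbb P(a-qI).\tag{5}$$

This is a generalized derivative of the kind used in [ACC, CCR], for a connection depending on $\alpha$. Indeed $b=w+\frac12\sum\Gamma(\zeta,\zeta)$, summed over the noise fields $\zeta=(\xi_k,0)$ and $\zeta=(0,y)$, where
$$\Gamma\big((\xi,y),(\xi,y)\big)=\rho^{-1}\big[\operatorname{div}\mathbb P(\xi\otimes\xi-y^2I)-\xi\operatorname{div}(\rho\xi)\big].$$
For $\mathbb P=\rho\,\mathrm{Id}$ and $y=0$ this is $\nabla_\xi\xi$, and $b$ is Nelson's forward derivative.

For a smooth Lagrangian density $\ell$, put
$$\mathcal A_J(v)=\int_J\int_M\ell(x,b^e,\alpha^e)\,dx\,dt,$$
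where $b^e$ is computed from (4) and (5). The flow is *critical* if $\frac d{d\varepsilon}\big|_0\mathcal A_{[0,T]}(\varepsilon v)=0$ for all $v$.

The flow is *isotropic* if $a=qI$ with $q>0$. In that case $b=u$, and we set
$$\mathbb C=q\mathbb P,\qquad Lv=\operatorname{div}(\mathbb C\operatorname{Def}v).$$
Define the diamond operation and a parabolic norm by
$$\int_M(\beta\diamond\alpha)\cdot v=-\int_M\beta\cdot\mathcal L_v\alpha,\qquad 
\|v\|_*^2=\int_J\big(\|\partial_tv\|_{L^2}^2+\|v\|_{H^2}^2\big)dt.$$

**Theorem A (reduction and least action).** *Consider an isotropic flow.*

*(a) It is critical if and only if the one-form density $m=\ell_b(x,u,\alpha)$ satisfies*
$$(\partial_t+\mathcal L_u)m=\ell_\alpha\diamond\alpha+L(m/\rho).\tag{6}$$

*(b) Let $\ell=\frac12\rho|b|^2-V(x,\alpha)$, with $V$ any smooth function. The following are equivalent.*

1. *The flow is critical.*
2. $\rho(\partial_tu+\nabla_uu)=-V_\alpha\diamond\alpha+\operatorname{div}(\mathbb C\operatorname{Def}u)$.
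3. *There are $T_0,\delta_0,c>0$ such that, whenever $|J|\le T_0$ and $|v|+|\nabla v|\le\delta_0$,*
$$\mathcal A_J(v)\ge\mathcal A_J(0)+c\|v\|_*^2.\tag{7}$$

*(c) When these hold, the subspaces on which the second variation of $\mathcal A_{[0,T]}$ is nonpositive have bounded finite dimension.*

No convexity of $V$ is assumed, and $\partial_tv$ and $\nabla^2v$ need not be small.

### The noise

**Theorem B.** *Let $\rho>0$ be smooth on $[0,T]\times M$ and put $\psi=(\log\rho)/(n-1)$. There are finitely many smooth time-dependent vector fields $A_k$ such that, for every tangent vector $X$,*
$$\operatorname{div}(\rho A_k)=0,\qquad \sum_kA_k\otimes A_k=I,\qquad \sum_kA_k\otimes\nabla_XA_k=X\otimes\nabla\psi-\nabla\psi\otimes X.\tag{8}$$

For $\rho=1$, at any fixed time, these fields are divergence free and satisfy $\sum\nabla_{A_k}A_k=0$ and $\sum A_k\wedge\nabla_XA_k=0$. They therefore satisfy hypotheses (a)–(d) of [FL, §3]. The Constantin–Iyer formula proved there thus holds on every $M$, with a volume-preserving flow and without the Feynman–Kac correction used in [Fa].

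### The full system

Give each particle a *thermal displacement* [GN],
$$\Theta_t(x)=\int_0^t\theta(t',g_{t'}x)\,dt',$$
with $\theta>0$ smooth. Let $\iota_Bdx$ be the mean of an advected closed 2-form. Take
$$\alpha=(\rho\,dx,\theta,\iota_Bdx),\qquad V=\rho f+\tfrac12|B|^2,\qquad \mathbb PS=\frac{2\mu S+\lambda(\operatorname{tr}S)I}{2\eta}.\tag{9}$$
The Legendre–Hadamard condition follows from $\mu>0$ and $2\mu+\lambda>0$.

A flow is *calibrated* if $q=2\eta(\rho,\theta)$ and $\xi_k=\sqrt q\,A_k$, where the $A_k$ satisfy (8) for the flow's own mean density. Calibrated flows are isotropic, and $\mathbb C\operatorname{Def}u=\tau$.

We now vary time as well as position. The idea of moving world lines at fixed thermal displacement goes back to Taub's principle for ideal fluids [Ta]. On $\mathcal N=(0,T)\times M$ put
$$\mathsf D=\partial_t+u,\qquad \mathsf m=\rho\,dt\,dx,$$
and let $\mathbf a$ be $a$ regarded as a tensor on $\mathcal N$. Let $Z_t=(t,g_tx)$, and let $\mathbf E$ integrate over the noise and over labels $x$ with weight $\rho_0dx$. For a test one-form $\omega$, symmetric form $H$ and function $\varphi$,
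$$\mathbf E\!\int\omega(\circ dZ)=\int\omega(\mathsf D)\,\mathsf m,\qquad \mathbf E\!\int H(dZ,dZ)=\int (H:\mathbf a)\,\mathsf m,$$
$$\mathbf E\!\int\varphi(Z)\,d\Theta=\int\varphi\,\theta\,\mathsf m,\qquad \mathbf E\!\int\varphi(Z)\,d[Y]=\int\varphi\,q\,\mathsf m.$$
The first identity follows by integrating the Itô correction $\frac12\sum\xi_k(\omega(\xi_k))$ by parts and using (3). The others are immediate.

By (2), $\partial_tB=-\operatorname{curl}E$, where
$$E=-w\times B-\tfrac12\sum_k\xi_k\times\operatorname{curl}(\xi_k\times B)\tag{10}$$
is the mean electric field. Hence the Faraday form $F=\iota_Bdx+E^\flat\wedge dt$ is closed.

A *space-time deformation* is a compactly supported diffeomorphism $\Phi$ of $\mathcal N$ near the identity. It replaces $Z$ by $\Phi(Z)$, keeps $Y$ and $\Theta$, and carries $F$ along. By the four identities above, it acts by push-forward on
$$\mathsf D\otimes\mathsf m,\qquad \theta\,\mathsf m,\qquad q\,\mathsf m,\qquad\mathbf a\otimes\mathsf m,\qquad F.\tag{11}$$
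From the pushed-forward fields we read off the new $\rho,u,\theta,q,B$. The new spatial covariance $a$ and a spatial vector field $h$ are defined by the unique decomposition
$$\mathbf a=a+h\otimes\mathsf D+\mathsf D\otimes h+a^{00}\,\mathsf D\otimes\mathsf D.$$
Thus $h$ is the covariation rate of time with comoving position. With $b$ given by (5), define
$$\mathcal S=\int_{\mathcal N}\Big(\tfrac12\rho|b|^2-\rho f-\tfrac12|B|^2+\frac\kappa{2\eta}\,h\cdot\nabla\theta\Big)dt\,dx.\tag{12}$$

For $\Phi(t,x)=(t,e_tx)$ we recover (4), with $h=0$ and $\mathcal S=\mathcal A$. The last term of (12) is the only addition to the ideal Lagrangian, and it is needed only for heat conduction.

**Theorem C.**

*(a) For all smooth $u$, $\theta>0$, $\rho_0>0$ and divergence-free $B_0$, there is a calibrated flow with these data and mean derivative $u$. Every calibrated flow satisfies (1a) and (1b). If $\eta$ is constant, then $(g_t)_*(\rho_0dx)=\rho\,dx$ almost surely.*

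*(b) A calibrated flow makes $\mathcal S$ stationary under all space-time deformations if and only if (1c) and (1d) hold.*

*(c) Every smooth solution of (1a)–(1d) with $\rho,\theta>0$ comes from such a stationary flow. With respect to the spatial deformations (4), this flow satisfies (7) and has finite Morse index.*

Suppose, for example, that $B=0$ and $\lambda=-2\mu/n$ (Stokes' hypothesis). Choose $\eta=\mu/\rho$. Then $\Sigma$ is the trace-free part of $\frac12\rho a$, the coordinate $Y$ drops out, and $\mathcal A$ contains no viscosity coefficient. An arbitrary viscosity $\mu(\rho,\theta)$ then enters only through the noise.

Theorem A also covers the two deterministic systems of [CCR, §§5.2–5.3] with positive coefficients. One uses their internal energy in $V$ and, for MHD, includes their entropy field in $\alpha$.

## 3. Proof of Theorem A

### First variation

Write $\delta$ for the derivative along $\varepsilon v$ at $\varepsilon=0$. By (4),
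$$\delta\alpha=-\mathcal L_v\alpha,\qquad\delta u=\partial_tv+[u,v],\qquad \delta q=-v\cdot\nabla q.$$
The inverse metric satisfies $\mathcal L_vI=-2\operatorname{Def}v$. Therefore
$$\delta(a-qI)=-\mathcal L_v(qI)+(v\cdot\nabla q)I=2q\operatorname{Def}v.$$
Since $a-qI=0$, the variations of $\mathbb P$ and $\rho^{-1}$ in (5) contribute nothing. Thus $\delta\Sigma=\mathbb C\operatorname{Def}v$ and
$$\delta b=\partial_tv+[u,v]+\rho^{-1}Lv.\tag{13}$$

The operator $L$ is formally self-adjoint. Integration by parts gives
$$\delta\mathcal A_J=\iint\big[-(\partial_t+\mathcal L_u)m+L(m/\rho)+\ell_\alpha\diamond\alpha\big]\cdot v,$$
which proves (a).

Now let $\ell$ be as in (b). Let $\mathcal B(v)(t,x)\in T_xM$ be the parallel transport of $b^e(t,e_tx)$ back along the geodesic $\sigma\mapsto\exp_x\sigma v$. Since $\rho^edx=e_*(\rho\,dx)$,
$$\mathcal A_J(v)=\iint\tfrac12\rho|\mathcal B(v)|^2-\iint V(x,\alpha^e).\tag{14}$$
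We have $\mathcal B(0)=u$. By (13), the linearization of $\mathcal B$ is
$$\Lambda v=\delta b+\nabla_vu=\partial_tv+\nabla_uv+\rho^{-1}Lv.$$
Using (1a), we obtain
$$\delta\mathcal A_J=-\iint\big[\rho(\partial_tu+\nabla_uu)-Lu+V_\alpha\diamond\alpha\big]\cdot v.\tag{15}$$
So statements 1 and 2 are equivalent. Statement 3 makes (15) vanish on every short interval, and so implies statement 2.

It remains to deduce statement 3 and (c) from statement 2. Below, $\|\cdot\|$ is the norm of $L^2(J\times M)$, and constants do not depend on $J$ or $v$.

### The remainder

Put $j=(v,\nabla v)$ and $z=(\partial_tv,\nabla^2v)$. The quantities $e_t(x)$ and $de_t(x)$ are smooth functions of $(x,j)$, and $\partial_te$ is linear in $\partial_tv$. By (4), the fields $\alpha^e$ and $\Sigma^e$, evaluated at $e_t(x)$, are therefore smooth functions of $(t,x,j)$ for small $j$.

The divergence in (5) differentiates $\Sigma^e$ once in the variable $e_t(x)$. By the chain rule, the result is affine in $\nabla^2v$. Hence
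$$\mathcal B(v)=G_0(t,x,j)+G_1(t,x,j)\,z$$
with $G_0,G_1$ smooth. Taylor's formula in $j$ alone gives
$$\mathcal B(v)=u+\Lambda v+R,\qquad |R|\le C|j|\,(|j|+|z|).$$
If $|j|\le\delta_0$, it follows that
$$\|R\|\le C\delta_0\|v\|_*,\qquad\|R\|_{L^1}\le C\|j\|\,\|v\|_*.\tag{16}$$

After the change of variables $x\mapsto e_t(x)$, the potential term in (14) is the integral of a smooth function of $(t,x,j)$. Its Taylor remainder beyond first order is $O(\|j\|^2)$. The terms of (14) that are linear in $v$ add up to (15), which is zero. Consequently
$$\mathcal A_J(v)-\mathcal A_J(0)\ge\tfrac12\iint\rho|\Lambda v+R|^2-C\|R\|_{L^1}-C\|j\|^2.\tag{17}$$

### Coercivity

Since $\mathbb C$ is self-adjoint and $v$ vanishes at the ends of $J$,
$$2\iint\partial_tv\cdot Lv=\iint(\partial_t\mathbb C)\operatorname{Def}v:\operatorname{Def}v\ \ge\ -C\|j\|^2.$$
The Legendre–Hadamard condition makes $L$ elliptic, uniformly in $t$. Thus $\|v\|_{H^2}\le C(\|Lv\|_{L^2}+\|v\|_{L^2})$ at each time. Expanding the square, we get
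$$\iint\rho\,|\partial_tv+\rho^{-1}Lv|^2\ge c_1\|v\|_*^2-C\|j\|^2\tag{18}$$
for some $c_1>0$.

Apply $|X_1+X_2|^2\ge\frac12|X_1|^2-|X_2|^2$ in (17), with $X_1=\partial_tv+\rho^{-1}Lv$ and $X_2=\nabla_uv+R$. By (16), (18) and $\|j\|\le C\|v\|_*$,
$$\mathcal A_J(v)-\mathcal A_J(0)\ge\big(\tfrac14c_1-C\delta_0^2\big)\|v\|_*^2-C\|j\|\,\|v\|_*.$$
Integration by parts gives $\|j\|^2\le C\|v\|\,\|v\|_*$. Fix $\delta_0$ small and use Young's inequality. We obtain $c,C_2>0$ such that, on **every** interval $J$,
$$\mathcal A_J(v)-\mathcal A_J(0)\ge2c\|v\|_*^2-C_2\|v\|^2.\tag{19}$$
Wirtinger's inequality gives $\|v\|\le\pi^{-1}|J|\,\|\partial_tv\|$. This proves (7) with $T_0=\pi\sqrt{c/C_2}$.

For (c), apply (19) to $\varepsilon v$ on $[0,T]$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. If the second variation at $v$ is nonpositive, then $2c\|v\|_*^2\le C_2\|v\|^2$. By Rellich's theorem, the fields with $\|v\|=1$ satisfying this inequality form a precompact subset of $L^2$. Orthonormal families in that subset therefore have bounded cardinality. ∎

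**Remark.** Isotropy was used only through $\operatorname{div}\Sigma=0$ and $\delta\Sigma=\mathbb C\operatorname{Def}v$. So the proof also applies to Nelson's unmodified derivative, $\Sigma=\frac12\rho a$, when $a=(2\mu/\rho)I$ with $\mu$ constant. There $\delta\Sigma=2\mu\operatorname{Def}v-\mu(\operatorname{div}v)I$, which gives $\lambda=-\mu$. The freedom in (5) removes this restriction on the coefficients.

## 4. Proof of Theorem B

The usual construction of a Brownian flow takes the gradients of the coordinates of an isometric embedding [ELL]. We take $(n-1)$-fold wedge products of their differentials instead. These forms are closed, which gives the divergence condition.

Let $\gamma_t$ be $e^{2\psi}$ times the metric of $M$. Extend $\psi$ to a smooth function periodic in $t$. By Nash's theorem [Na], the compact manifold $(S^1\times M,\,dt^2+\gamma_t)$ has a smooth isometric embedding in some $\mathbb R^N$. Its restrictions to the slices are isometric embeddings $\phi_t$ of $(M,\gamma_t)$, smooth in $t$.

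For each $K=\{i_1<\dots<i_{n-1}\}\subset\{1,\dots,N\}$, define $A_K$ by
$$\iota_{A_K}(\rho\,dx)=d\phi_t^{i_1}\wedge\dots\wedge d\phi_t^{i_{n-1}}=:\omega_K.$$
Since $d\omega_K=0$, we have $\operatorname{div}(\rho A_K)=0$.

Fix $t$. The volume form of $\gamma$ is $e^{n\psi}dx=e^\psi\rho\,dx$. So $\hat A_K=e^{-\psi}A_K$ satisfies $\iota_{\hat A_K}\mathrm{vol}_\gamma=\omega_K$. We claim that
$$\sum_K\hat A_K\otimes\hat A_K=\gamma^{-1},\qquad\sum_K\hat A_K\otimes\nabla^\gamma\hat A_K=0.\tag{20}$$

Composing $\phi$ with an orthogonal matrix $O$ transforms the family $(\omega_K)$ by the constant orthogonal matrix $\bigwedge^{n-1}O$. Both sums are unchanged. At a given point $x$, we may therefore assume that the first $n$ coordinate axes span the tangent space of the embedding. Then, at $x$:

- $d\phi^1,\dots,d\phi^n$ form a $\gamma$-orthonormal coframe;
- $d\phi^i=0$ for $i>n$;
- $\nabla^\gamma d\phi^i=0$ for $i\le n$, because the second fundamental form is normal.

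So $\hat A_K(x)=0$ unless $K\subset\{1,\dots,n\}$. The remaining $n$ fields form a $\gamma$-orthonormal basis at $x$, and their $\nabla^\gamma$-derivatives vanish there. This proves (20).

The first identity in (20) says $\sum A_K\otimes A_K=I$. The formula for a conformal change of connection gives
$$e^\psi\,\nabla^\gamma_X\hat A_K=\nabla_XA_K+(A_K\cdot\nabla\psi)X-(X\cdot A_K)\nabla\psi.$$
Tensor on the left with $A_K$ and sum over $K$. By (20),
$$0=\sum_KA_K\otimes\nabla_XA_K+\nabla\psi\otimes X-X\otimes\nabla\psi.\qquad∎$$

## 5. Proof of Theorem C

### Mass

If $\xi_k=\sqrt{2\eta}\,A_k$, then (8) gives $\sum\xi_k\operatorname{div}(\rho\xi_k)=\rho\nabla\eta$. So (3) becomes
$$w=u+\tfrac12\nabla\eta.\tag{21}$$

Given $u,\theta,\rho_0$, solve (1a) along characteristics to get a smooth $\rho>0$. Take the fields $A_k$ from Theorem B, put $y=\sqrt{2\eta}$ and $\xi_k=yA_k$, and define $w$ by (21). Then $\rho\,dx$ solves the linear parabolic equation (2). By uniqueness it is the mean density of this flow. The flow is therefore calibrated, with $b=u$.

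If $\eta$ is constant, then $w=u$ and $\mathcal L_{\xi_k}(\rho\,dx)=0$. The Stratonovich chain rule and (1a) give $d\,[g_t^*(\rho\,dx)]=0$, which is the almost sure assertion.

### Induction

Let $n=3$. For every vector field $G$,
$$\sum_kA_k\times\operatorname{curl}(A_k\times G)=-\operatorname{curl}G.\tag{22}$$
To see this, expand
$$\operatorname{curl}(A\times G)=A\operatorname{div}G-G\operatorname{div}A+\nabla_GA-\nabla_AG.$$
By (8), the four terms contribute to the left side of (22), in order,
$$0,\qquad\nabla\log\rho\times G,\qquad 2G\times\nabla\psi,\qquad-\operatorname{curl}G.$$
The middle two cancel because $2\psi=\log\rho$.

Apply (22) with $G=\sqrt\eta\,B$ in (10), and use (21):
$$E=-w\times B+\sqrt\eta\operatorname{curl}(\sqrt\eta\,B)=-u\times B+\eta\operatorname{curl}B.\tag{23}$$
This gives (1b) and completes (a).

### Momentum

Under the flow of a compactly supported vector field $X$ on $\mathcal N$, the fields (11) vary by $-\mathcal L_X$. So $\delta\mathcal S$ is linear in $X$. Write $X=v+\chi\mathsf D$, with $v$ spatial and $\chi$ a function. The two parts can be treated separately.

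For $X=v$ we have $\delta h=0$, and $\delta\mathcal S$ is given by (15). For the potential in (9),
$$\begin{aligned}-\int_M(V_\alpha\diamond\alpha)\cdot v&=\int_M\Big[(f+\rho f_\rho)\operatorname{div}(\rho v)+\rho f_\theta\,v\cdot\nabla\theta-B\cdot\operatorname{curl}(v\times B)\Big]\\&=\int_M(-\nabla p+\operatorname{curl}B\times B)\cdot v.\end{aligned}$$
Since $Lu=\operatorname{div}\tau$, stationarity for all $v$ is equivalent to (1c).

### Entropy

Let $X=\chi\mathsf D$. Equation (1a) says $\mathcal L_{\mathsf D}\mathsf m=0$. Hence
$$\mathcal L_X\mathsf m=(\mathsf D\chi)\mathsf m,\qquad[X,\mathsf D]=-(\mathsf D\chi)\mathsf D.$$
It follows that $\mathcal L_X(\mathsf D\otimes\mathsf m)=0$, and
$$\delta\rho=0,\qquad\delta u=0,\qquad\delta\theta=-\mathsf D(\chi\theta),\qquad\delta q=-\mathsf D(\chi q).$$

Next, $[X,\xi_k]=\chi[\mathsf D,\xi_k]-(\xi_k\cdot\nabla\chi)\mathsf D$, and $[\mathsf D,\xi_k]$ is spatial. Separating the components of $-\mathcal L_X(\mathbf a\otimes\mathsf m)$ and using $a=qI$, we find
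$$\delta h=q\nabla\chi,$$
$$\delta a=-(\mathsf D\chi)a-\chi(\partial_t+\mathcal L_u)a=-\mathsf D(\chi q)I+2\chi q\operatorname{Def}u.$$
Thus $\delta(a-qI)=2\chi q\operatorname{Def}u$. This gives $\delta\Sigma=\chi\tau$ and $\delta b=\rho^{-1}\operatorname{div}(\chi\tau)$.

Since $F$ is closed, $\delta F=-d(\chi\,\iota_{\mathsf D}F)$. The spatial part of $\iota_{\mathsf D}F$ is $-(E+u\times B)^\flat$. By (23),
$$\delta B=\operatorname{curl}(\chi\eta\operatorname{curl}B).$$

Recall that $h=0$ on the undeformed flow. The four terms of (12) therefore vary as follows:
$$\begin{aligned}
\iint u\cdot\operatorname{div}(\chi\tau)&=-\iint\chi\,\tau:\operatorname{Def}u,\\
-\iint\rho s\,\mathsf D(\chi\theta)&=\iint\chi\,\rho\theta\,\mathsf Ds,\\
-\iint B\cdot\operatorname{curl}(\chi\eta\operatorname{curl}B)&=-\iint\chi\,\eta|\operatorname{curl}B|^2,\\
\iint\kappa\,\nabla\chi\cdot\nabla\theta&=-\iint\chi\operatorname{div}(\kappa\nabla\theta).
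\end{aligned}$$
Their sum vanishes for all $\chi$ exactly when (1d) holds. This proves (b).

For (c), apply (a) to the data $u,\theta,\rho_0,B_0$ of the given solution. By uniqueness for the linear equations (1a) and (1b), the mean fields of the resulting flow are the given $\rho$ and $B$. Now apply (b) and Theorem A. ∎

## 6. Sharpness and comparison

**Proposition D.** *Consider a barotropic fluid at rest on a flat torus, with constant $\rho,\mu,\lambda$, potential $V(\rho)$ and squared sound speed $c_s^2=\rho V''(\rho)>0$. Put $\nu=(2\mu+\lambda)/\rho$.*

*(a) The second variation of $\mathcal A_{[0,T]}$ is positive definite on every flat torus if and only if $T<2\pi\nu/c_s^2$. For $T>2\pi\nu/c_s^2$ there is a torus on which the rest state is not a local minimizer.*

*(b) For the deterministic action of [CCR, §5.2] on $\mathbb T^3$, the rest state is a saddle of infinite index for every $T>0$ and all viscosities.*

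*Proof.* (a) Total mass is unchanged by deformations, and $\delta\rho=-\rho\operatorname{div}v$. So the potential energy has second variation $\int\rho c_s^2(\operatorname{div}v)^2$. Since $u=0$, the kinetic energy has second variation $\int\rho|\Lambda v|^2$. The cross term $\partial_tv\cdot Lv$ integrates to zero, and so
$$\delta^2\mathcal A=\rho\iint\Big(|\partial_tv|^2+\rho^{-2}|Lv|^2-c_s^2(\operatorname{div}v)^2\Big).$$

This form is diagonal in Fourier modes and positive on divergence-free fields. On a longitudinal mode with wave vector $k$ and time dependence $\sin(\pi lt/T)$, $l\ge1$, it has the sign of
$$\frac{\pi^2l^2}{T^2}+\nu^2|k|^4-c_s^2|k|^2.$$
The minimum over $l$ and real $k$ is $\pi^2/T^2-c_s^4/(4\nu^2)$. It is attained on any torus having a wave vector with $|k|^2=c_s^2/(2\nu^2)$. This proves (a).

(b) The action of [CCR] is the ideal action evaluated on the Stratonovich drift, plus the integral of a contraction force. That force is linear in the drift, with coefficients determined by the noise fields.

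Take $v=\varphi(t)v_0(x)$ with $\varphi=\sin(\pi t/T)$. Their deformation $e_t$ is then the flow of $v_0$ at time $\varepsilon\varphi(t)$. The deformed drift is $\varepsilon\dot\varphi v_0$, and the deformed noise fields depend on time only through $\varepsilon\varphi(t)$. The contraction term therefore has the form
$$\int_0^T\varepsilon\dot\varphi\,Q(\varepsilon\varphi)\,dt$$
for a smooth function $Q$. This vanishes because $\varphi(0)=\varphi(T)=0$.

The second variation is thus that of the inviscid fluid,
$$\rho\iint\big(\dot\varphi^2|v_0|^2-c_s^2\varphi^2(\operatorname{div}v_0)^2\big).$$
It is positive for nonzero divergence-free $v_0$. It is negative definite on the infinite-dimensional span of the longitudinal modes with $|k|>\pi/(c_sT)$. ∎

The difference between the two actions is the term $|Lv|^2$, which dominates the acoustic term at high frequency. It appears because viscosity enters through the mean derivative inside the kinetic energy.
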